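# The CP-conserving $K\to\pi l^+l^-$ decays at two loops in $SU(3)$ chiral perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the form factors of $K^+\to\pi^+l^+l^-$ and $K_S\to\pi^0l^+l^-$ at $O(p^6)$ in $SU(3)$ chiral perturbation theory, for the octet and the 27-plet and at physical masses, up to subtraction constants. The existing two-loop representation has pion intermediate states only. Ours contains every singularity of this order: the $\pi\pi$, $K\bar K$, $K\pi$ and $K\eta$ cuts, and 39 crossed-channel rescattering terms, 34 of which involve a kaon or an $\eta$. We show that the energy-dependent coupling on the $K^+K^-$ cut of the charged form factor equals the one that enters $K\to3\pi$. The double chiral logarithms of the two slopes are proportional to $9G_8-64G_{27}$ and $9G_8+211G_{27}$. In these terms the 27-plet cancels about 60% of the octet in the charged mode and is about twice the octet in the neutral mode.

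---

The decays $K^+\to\pi^+l^+l^-$ and $K_S\to\pi^0l^+l^-$ proceed mainly through $K\to\pi\gamma^*$, and their form factors $V_+$ and $V_S$ are a standard test of chiral perturbation theory (ChPT). Ecker, Pich and de Rafael [1] found the octet part of the one-loop amplitude. Ananthanarayan and Imsong [2] added the 27-plet and left open the unitarity corrections to the complete amplitude. NA62 [3] has measured $a_+=-0.575\pm0.013$ and $b_+=-0.722\pm0.043$ in the parameterisation $V_+=a_++b_+z+V^{\pi\pi}$, with $z=s/M_K^2$. Lattice QCD favours this sign of $a_+$ [4].

Higher orders are known only in part. Ref. [5] inserted the measured $K\to3\pi$ amplitudes into the two-pion cut. D'Ambrosio, Greynat and Knecht [6] constructed a two-loop representation with all $\pi\pi$ rescattering, but without two-loop kaon or $\eta$ singularities. Bernard et al. [7] resummed $\pi\pi$ and direct-channel $K\pi$ rescattering dispersively. They omit the $K\bar K$ cut, which is not directly accessible in kaon decays. Büchler [8] computed the leading two-loop divergences of the octet Lagrangian, but not those of the 27-plet.

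Here we give the two-loop form factors with all intermediate states. We use the diagonalisation of the weak kinetic terms [1,9], the description of scalar amplitudes by field-space curvature [10], and the dispersive treatment of two-loop vertex graphs [11]. We work in the isospin limit, with CP conserved and to first order in $G_F$.

Let $U=\exp(i\sqrt2\,\Phi/F)$ and $L_\mu=iU^\dagger D_\mu U=-\sqrt2\,\ell_\mu/F$. In the conventions of ref. [12] the leading weak Lagrangian is
$$F^4\big[G_8(L_\mu L^\mu)_{23}+G_{27}(L_{\mu23}L^\mu_{11}+\tfrac23L_{\mu21}L^\mu_{13})\big]+{\rm h.c.}$$
It deforms the metric of the strong Lagrangian:
$$
\begin{aligned}
{\cal L}_2&=\tfrac12\,g(\ell_\mu,\ell^\mu)+\tfrac{F^2}{4}\langle\chi(U+U^\dagger)\rangle,\qquad g(A,B)=\langle AB\rangle+2F^2h(A,B),\\
h(A,A)&=2x\,(A_{21}A_{13}+A_{12}A_{31})+2y\,(A_{23}+A_{32})A_{11},
\end{aligned}\tag{1}
$$
where $h$ is symmetric and bilinear. We use the abbreviations
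$$
x=G_8+\tfrac23G_{27},\qquad y=G_{27}-G_8,\qquad w=\frac{(x+y)M_\pi^2}{M_K^2-M_\pi^2}.
$$

Let $E_{ij}$ be the matrix units and $X=E_{23}+E_{32}$. A U-spin rotation of order $G_F$, which commutes with the charge $Q$, replaces $\chi$ by $\chi+4F^2xM_\pi^2X$. The following matrices and their transposes then diagonalise both $g$ and the mass term:
$$
\begin{aligned}
&e_{\pi^+}=E_{12},\qquad e_{K^+}=E_{13}-2F^2x\,E_{12},\qquad e_{K^0}=E_{23}+2F^2(y+w)(E_{22}-E_{33}),\\
&e_{\pi^0}=\frac{{\rm diag}(1,-1,0)+2F^2wX}{\sqrt2},\qquad e_\eta=\frac{{\rm diag}(1,1,-2)-2F^2(4y+3w)X}{\sqrt6}.
\end{aligned}\tag{2}
$$

The four-meson part of (1) is
$$
-\frac{g([\Phi,\partial_\mu\Phi],[\Phi,\partial^\mu\Phi])}{4F^2}-\frac{g(\partial_\mu\Phi,[\Phi,[\Phi,\partial^\mu\Phi]])}{3F^2}+\frac{\langle\chi\Phi^4\rangle}{12F^2}.
$$
Take all mesons incoming, and set $s_{ij}=(p_i+p_j)^2$ and $s_0=\frac13\sum m_i^2$. Every tree amplitude has the form
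$$
{\cal M}={\cal M}^0+\sigma_{12|34}\,(s_{12}-s_0)+P_{12|34}\,(s_{13}-s_{14}).\tag{3}
$$
Write $i$ for $e_i$ and $[ij]$ for $[e_i,e_j]$. Collecting terms with the Jacobi identity gives
$$
\begin{aligned}
4F^2P_{12|34}={}&2g([12],[34])+g([13],[24])-g([14],[23])\\
&-g(1,[2,[34]])+g(2,[1,[34]])-g(3,[4,[12]])+g(4,[3,[12]]),\\
\sigma_{12|34}={}&P_{13|24}+P_{14|23},\\
{\cal M}^0={}&\sum_{\rm perm}\Big\{\frac{\langle\chi\, e_ie_je_ke_l\rangle}{12F^2}-\frac{m_l^2}{3}\,h(e_i,[e_j,[e_k,e_l]])\Big\}.
\end{aligned}\tag{4}
$$
Up to normalisation, $P$ is the curvature tensor of $g$. For strong amplitudes it reduces to $-\langle[12][34]\rangle/4F^2$.

Table 1 lists the weak amplitudes that we need, up to crossing and CP. In addition, $P=0$ for $(K^0\pi^0|\bar K^0K^0)$ and $(K^0\eta|\bar K^0K^0)$. The crossed channels follow from (3):
$$
P_{13|24}=\tfrac12(\sigma+P),\quad\sigma_{13|24}=\tfrac12(3P-\sigma),\quad P_{14|23}=\tfrac12(\sigma-P),\quad\sigma_{14|23}=-\tfrac12(3P+\sigma).
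$$

**Table 1.** Weak tree amplitudes from eqs. (2) and (4). Each entry is to be divided by $n$.

| $12\mid34$ | $n$ | $3{\cal M}^0$ | $2\sigma$ | $2P$ |
|---|---|---|---|---|
| $K^+\pi^-\mid\pi^-\pi^+$ | 1 | $-2xM_K^2$ | $2x+3y$ | $2x+3y$ |
| $K^+\pi^-\mid\pi^0\pi^0$ | 1 | $-xM_K^2$ | $-5x-3y-3w$ | 0 |
| $K^+\pi^-\mid K^-K^+$ | 1 | $-2xM_\pi^2$ | $2x+3y$ | $2x+3y$ |
| $K^+\pi^-\mid\bar K^0K^0$ | 1 | $-(x+y)M_\pi^2$ | $x-2y$ | $x+2y+2w$ |
| $K^+\pi^-\mid\eta\eta$ | 1 | $(x+2y)M_K^2$ | $3(x+y+w)$ | 0 |
| $K^+\pi^-\mid\pi^0\eta$ | $\sqrt3$ | $-(x+y)M_K^2$ | $3(y+w-2x)$ | $3x$ |
| $K^0\pi^0\mid\pi^-\pi^+$ | $\sqrt2$ | $-yM_K^2$ | $3x+y-3w$ | $-3x-3y-w$ |
| $K^0\eta\mid\pi^-\pi^+$ | $\sqrt6$ | $-(2x+5y)M_K^2$ | $-3(x+y+w)$ | $3(x+3y+w)$ |
| $K^0\pi^0\mid K^-K^+$ | $\sqrt2$ | $-2yM_\pi^2$ | $3x+5y+3w$ | $x-y+w$ |
| $K^0\eta\mid K^-K^+$ | $\sqrt6$ | $2(x+y)M_\pi^2$ | $9x+9y+3w$ | $3(x+y-w)$ |
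| $K^0K^0\mid K^-\pi^+$ | 1 | $-2yM_\pi^2$ | $-6x-4y$ | 0 |

We define ${\cal F}_{ab}(s)$ as the coefficient of $(p_1-p_2)_\mu$ in $\langle0|J^{\rm em}_\mu|a(p_1)b(p_2)\rangle$, with $q=p_1+p_2$ and $s=q^2$. Current conservation gives ${\cal F}_{ab}(0)=0$ when $m_a\ne m_b$. The weak form factors are
$$
(V_+,\,V_S,\,V_\eta)=-\frac{16\pi^2}{G_Fs}\Big({\cal F}_{K^+\pi^-},\ \sqrt2\,{\cal F}_{K^0\pi^0},\ -\sqrt{\tfrac23}\,{\cal F}_{K^0\eta}\Big).
$$
The normalisation is that of ref. [2]. The sign of $V_S$ is reversed, so that $V_++V_S$ has isospin $3/2$ as in ref. [7].

The one-loop functions are
$$
H_{de}(s)=\frac1{8\pi^2}\int_0^1d\xi\,D\ln\frac D{\mu^2},\qquad D=\xi m_d^2+(1-\xi)m_e^2-\xi(1-\xi)s-i0,\tag{5}
$$
together with $\bar H=H(s)-H(0)$ and $\phi_c=16\pi^2\bar H_{cc}/s$. At $O(p^4)$ one has
$$
\begin{aligned}
G_FV_+^{(4)}&=A_+^{(4)}-\tfrac12(2x+3y)(\phi_\pi+\phi_K),\\
G_FV_S^{(4)}&=A_S^{(4)}+\tfrac12(3x+3y+w)\phi_\pi-\tfrac12(x-y+w)\phi_K,\\
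G_FV_\eta^{(4)}&=G_FV_S^{(4)}+x\,(\phi_K-\phi_\pi),
\end{aligned}\tag{6}
$$
where $A_i^{(4)}$ are the counterterm contributions of ref. [2]. The $O(p^4)$ parts of the strong form factors are [13]
$$
\begin{aligned}
{\cal F}^{(4)}_{\pi^+}&=\frac s{F^2}\Big[2L_9^r+\frac{2\phi_\pi+\phi_K}{64\pi^2}\Big],\qquad
{\cal F}^{(4)}_{K^+}=\frac s{F^2}\Big[2L_9^r+\frac{\phi_\pi+2\phi_K}{64\pi^2}\Big],\\
{\cal F}^{(4)}_{K^0}&=\frac{s\,(\phi_K-\phi_\pi)}{64\pi^2F^2}.
\end{aligned}
$$

One further function describes crossed-channel rescattering. Let $c\in\{\pi^\pm,K^\pm\}$, with charge $Q_c$, and let $(d,e)$ be an ordered pair of mesons. The labels 1 and 2 denote the tree amplitudes $(a\bar c|\bar d\bar e)$ and $(bc|de)$. Put $\Delta_{ij}=m_i^2-m_j^2$ and $\Sigma=m_a^2+m_b^2+2m_c^2$, and let $\lambda=\lambda(\tau,m_d^2,m_e^2)$ be the Källén function. We define
$$
\begin{aligned}
S_1&={\cal M}^0_1+\sigma_1(\tau-s_{0,1})-P_1\Delta_{ac}\Delta_{de}/\tau,\\
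S_2&={\cal M}^0_2+\sigma_2(\tau-s_{0,2})-P_2\Delta_{bc}\Delta_{de}/\tau,\\
\rho_c(\tau,s)&=\sum_{de}\frac{\theta\big(\tau-(m_d+m_e)^2\big)\sqrt\lambda}{32\pi^2\tau}\Big[S_1S_2+\frac{\lambda P_1P_2}{3\tau}\Big(2s+\tau-\Sigma+\frac{\Delta_{ac}\Delta_{bc}}\tau\Big)\Big],
\end{aligned}\tag{7}
$$
$$
C_c(s,\tau)=\frac1{16\pi^2}\int_{\xi_i\ge0}\frac{d^3\xi\;\delta(1-\xi_1-\xi_2-\xi_3)\;\xi_3}{(1-\xi_3)m_c^2+\xi_3(\tau-\xi_1m_a^2-\xi_2m_b^2)-\xi_1\xi_2s-i0},\tag{8}
$$
$$
T_{ab}(s)=\sum_cQ_c\;{\rm FP}\!\int d\tau\,\rho_c(\tau,s)\,C_c(s,\tau),\qquad\bar T=T(s)-T(0).\tag{9}
$$
The finite part FP is the constant term when the integral, cut off at $\tau=\Lambda^2$, is expanded in powers of $\Lambda^2$ and $\ln(\Lambda^2/\mu^2)$. Exactly one vertex in each term is weak. The 39 non-vanishing terms are listed in Table 2 below.

**Our main result is that, through $O(p^6)$,**
$$
\begin{aligned}
G_FV_+={}&A_++B_+s-\sum_{c=\pi,K}(\alpha_+^c+\beta_+^cs)\,\phi_c-\tfrac12(2x+3y)\big(\phi_\pi{\cal F}^{(4)}_{\pi^+}+\phi_K{\cal F}^{(4)}_{K^+}\big)\\
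&-\tfrac12(x+2y+2w)\,\phi_K{\cal F}^{(4)}_{K^0}+Z-\frac{16\pi^2}s\,\bar T_{K^+\pi^-},
\end{aligned}\tag{10}
$$
$$
\begin{aligned}
G_FV_S={}&A_S+B_Ss-\sum_{c=\pi,K}(\alpha_S^c+\beta_S^cs)\,\phi_c+\tfrac12(3x+3y+w)\,\phi_\pi{\cal F}^{(4)}_{\pi^+}\\
&-\tfrac12(x-y+w)\,\phi_K{\cal F}^{(4)}_{K^+}-Z-\frac{16\sqrt2\,\pi^2}s\,\bar T_{K^0\pi^0},
\end{aligned}\tag{11}
$$
where
$$
Z=\frac{G_F}{4F^2}\Big[\bar H_{K\pi}\big(V_+^{(4)}-\tfrac12V_S^{(4)}\big)-\tfrac32\bar H_{K\eta}V_\eta^{(4)}\Big].\tag{12}
$$
The subtraction constants $A_i$ and $B_i$ are real, and the $B_i$ do not depend on the quark masses.

The constants $\alpha$ and $\beta$ belong to the on-shell amplitude $ab\to c\bar c$ through $O(p^4)$. Remove from that amplitude the direct-channel bubbles, written with $\bar H$ in the P wave. Remove also the $t$-channel bubble ${\rm FP}\int d\tau\,\rho_c/(\tau-t)$ and its $u$-channel counterpart. What remains is a polynomial whose part odd in $t-u$ is $(\alpha^c+\beta^cs)(t-u)$; a factor $\sqrt2$ is included for $V_S$. At leading order $\alpha^c$ is given by the corresponding $P$ in Table 1.

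We now derive these expressions. Only vertices with an even number of mesons contribute. An odd weak vertex would have to be paired with an anomalous one, and the resulting $\epsilon$ tensor cannot be saturated by $p_1$, $p_2$ and one index.

The $O(p^4)$ self-energies are therefore linear in $p^2$. A further diagonalisation gives free propagators with physical masses. By the Ward identity the $O(p^4)$ photon vertex is then $(l_1-l_2)_\mu{\cal F}_{de}(s)$ plus a term along $q_\mu$, also off shell. Terms along $q_\mu$ do not affect ${\cal F}_{ab}$ and are dropped.

With even vertices, an irreducible two-loop graph is either a product of one-loop integrals or a sunset with one external meson at each end. Including the tree and one-loop graphs of the same order, there are three classes.

*(i) Graphs in which no loop carries $q$.* Trees and tadpoles give real polynomials in $s$ of degree at most two. A sunset with the photon at one of its ends gives a constant.

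*(ii) Graphs with one or two bubbles in the $s$ channel.* With $l_1+l_2=q$, the renormalised bubble is
$$
\frac1i\int\frac{d^dl_1}{(2\pi)^d}\frac{(l_1-l_2)_\mu(l_1-l_2)_\nu}{(l_1^2-m_d^2)(l_2^2-m_e^2)}=-g_{\mu\nu}H_{de}(s)+q_\mu q_\nu(\cdots).
$$
Parts of a vertex proportional to $l_i^2-m^2$ cancel a propagator and belong to class (i). Of the rest, only the term linear in $t-u=-(p_1-p_2)\cdot(l_1-l_2)$ contributes. A term quadratic in $t-u$ occurs only together with the tree photon vertex, where $m_d=m_e$, and it then vanishes by symmetry.

After subtraction of subdivergences, a product of one-loop integrals equals the product of the renormalised integrals, up to a polynomial. This class therefore gives
$$
\sum_{c=\pi^+,K^+}(\alpha^c+\beta^cs)\,\bar H_{cc}+\tfrac12\sum_{de}P_{ab|\bar d\bar e}\,\bar H_{de}\,{\cal F}^{(4)}_{de}+\text{polynomial}.\tag{13}
$$
The tadpole $H_{de}(0)$ has been moved into $\alpha^c$ and the polynomial.

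*(iii) Sunsets with the photon on an internal line.* These contain the bubble in the crossed channel of $a(p_1)b(p_2)\to c(l_1)\bar c(l_2)$. Let $r=p_1-l_1$ and $t=r^2$. For the bubble momenta write $k_1-k_2=\Delta_{de}\,r/t+\kappa$, with $\kappa\cdot r=0$. By (3), the two vertices on the cut are
$$
S_1-P_1\,(p_1+l_1)\cdot\kappa\qquad\text{and}\qquad S_2+P_2\,(p_2+l_2)\cdot\kappa .
$$
The angular average of $\kappa_\mu\kappa_\nu$ is $-(\lambda/3t)(g_{\mu\nu}-r_\mu r_\nu/t)$. Also $(p_1+l_1)\cdot(p_2+l_2)=2s+t-\Sigma$. Multiplying by two-body phase space gives the imaginary part $\pi\rho_c(t,s)$ of eq. (7). The bubble is thus ${\rm FP}\int d\tau\,\rho_c/(\tau-t)$ plus a polynomial, which is already counted in (13).

Inside the outer loop the momenta $l_i$ are off shell. This adds multiples of $l_1^2-m_c^2$ or $l_2^2-m_c^2$ whose coefficients do not contain $s$. They cancel a propagator and contribute only a constant to ${\cal F}_{ab}$.

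It remains to insert $1/(\tau-t)$ into the outer loop. Combine the three denominators with Feynman parameters and shift $r\to r+\xi_1p_1-\xi_2p_2$. The numerator $(l_1-l_2)_\mu$ becomes $\xi_3(p_1-p_2)_\mu+(\xi_2-\xi_1)q_\mu$, which gives eq. (8). The $u$-channel bubble cancels the factor $\frac12$ in the sum over $c$. The $-i0$ prescription makes this representation valid also for $M_K>3M_\pi$.

To control the $\tau$ integral, expand $1/(\tau-t)$ in powers of $t$. Since $t=\frac12(\Sigma-s)+\frac12(t-u)$, the monomials $1$, $t$, $t^2$ give $0$, $\frac12H_{cc}$, $\frac12(\Sigma-s)H_{cc}$ in the outer loop, up to polynomials. Hence
$$
C_c=\Big[\frac1{2\tau^2}+\frac{\Sigma-s}{2\tau^3}\Big]H_{cc}(s)\Big|_{\mu^2=\tau}+\sum_{n=1}^3\frac{\Pi_{n-1}}{\tau^n}+O\Big(\frac{\ln\tau}{\tau^4}\Big).\tag{14}
$$
Here $\Pi_k$ is a homogeneous polynomial of degree $k$ in $s$ and the squared masses, arising from loop momenta of order $\sqrt\tau$.

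Since $\rho_c=O(\tau^2)$, the divergences in (9) are of two kinds. Those that multiply $H_{cc}(s)$ are exactly the ones that FP removes from the inner bubble. The others are polynomials in $s$ of degree at most two. Class (iii), with its counterterms, therefore equals $T_{ab}$ up to a polynomial.

The constant term of the total polynomial is fixed by ${\cal F}_{ab}(0)=0$. Its $s^2$ coefficient is dimensionless, so tadpoles cannot contribute to it. It comes only from the $O(p^6)$ tree graph and from the subtractions at $\tau\to\infty$, and it is a mass-independent tensor evaluated on the vectors (2). Its strong part is proportional to $\langle Q[e_a,e_b]\rangle$. This does not contain $w$, because $\langle Q(E_{22}-E_{33})\rangle=0$. Thus $B_+$ and $B_S$ are mass independent.

Finally we evaluate the flavour sums in (13). The $O(p^4)$ part gives the loop terms of (6) directly from Table 1. The counterterms of $V_\eta$ and $V_S$ are equal. Indeed, the weak Lagrangian is a U-spin triplet and the photon is a singlet, so CP allows $K^0$ to couple only to the triplet combination of $\pi^0$ and $\eta$.

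In the second sum of (13), the pairs $\pi^+\pi^-$, $K^+K^-$ and $K^0\bar K^0$ take their weak $P$ from Table 1. For the pairs $K^+\pi^-$, $K^0\pi^0$ and $K^0\eta$ the strong vertex is $P_{ab|\bar d\bar e}=v_{ab}v_{de}/4F^2$, with $v=(-1,\,1/\sqrt2,\,-\sqrt{3/2})$. These three pairs give $Z$. This completes the derivation of eqs. (10)–(12).

We note two checks. First, $2x+3y=-G_8+\frac{13}3G_{27}$ and $x+y=\frac53G_{27}$, and the first two lines of (6) reproduce the amplitudes of ref. [2]. For this, one of the two $\ln M_K^2$ printed there in the octet part of $V_+$ must be read as $\ln M_\pi^2$. Second, for a local $\bar sd$ current, where $V_+=-V_S=-V_\eta$, eq. (12) gives the known loop correction $\frac3{8F^2}(\bar H_{K\pi}+\bar H_{K\eta})$ to the $K\pi$ vector form factor [13].

The constants $\alpha_i^\pi$ and $\beta_i^\pi$ are parameters of $K\to3\pi$. The $K^+K^-$ cut appears to introduce a new $O(p^4)$ coupling $\beta_+^K$. However, for any values of the octet and 27-plet couplings,
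$$
\beta_+^K=\beta_+^\pi .\tag{15}
$$

To prove this, note that $\beta$ is a coefficient of degree two in the four-meson amplitude. By the argument used for $B_i$, it is a mass-independent tensor evaluated on the vectors (2). When CP is conserved, the weak Lagrangian is invariant under $d\leftrightarrow s$ at every chiral order.

This exchange sends $e_{\pi^+}$ to $E_{13}$ and $e_{K^+}$ to $E_{12}-2F^2xE_{13}$. These differ from $e_{K^+}$ and $e_{\pi^+}$ by one U-spin rotation of order $G_F$, which leaves the strong tensor invariant. Followed by CP, the exchange turns $(K^+\pi^-|\pi^-\pi^+)$ into $(\pi^-K^+|K^+K^-)$. The latter has the same $t-u$ term as $(K^+\pi^-|K^-K^+)$, which proves (15).

Apart from $K\to3\pi$ parameters and the constants in the one-loop form factors, the nonlinear part of $V_+$ therefore contains only the $O(p^4)$ correction to $\alpha_+^K$. Its effect is very small, because $\phi_K=\phi_K(0)+z/30+z^2/420+\dots$ We have no analogue of (15) for $\beta_S^K$.

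Since the $B_i$ are mass independent, eqs. (10) and (11) also fix the double logarithms of the slopes. Replace every chiral logarithm by $L=\ln(M^2/\mu^2)$, keeping the renormalised couplings fixed. Then $\phi_c\to-L/3$ and $\bar H\to-sL/48\pi^2$. In units of $sL^2/16\pi^2F^2$, the products of one-loop functions contribute
$$
-\frac{20x+32y}{72}\ \text{ to }G_FV_+,\qquad\frac{14x+26y}{72}\ \text{ to }G_FV_S .\tag{16}
$$

For the crossed terms, write $\rho_c\to\rho^{(0)}\tau^2+\rho^{(1)}\tau s$ at large $\tau$. Eq. (7) gives
$$\rho^{(1)}-\rho^{(0)}=\frac1{32\pi^2}\sum_{de}\big(\tfrac13P_1P_2-\sigma_1\sigma_2\big).$$
By (14), the $s^2$ term of the integrand in (9) contains $(\rho^{(1)}-\rho^{(0)})\,s^2\ln(\tau/M^2)/(96\pi^2\tau)$. The finite part of $\int_{M^2}d\tau\,\ln(\tau/M^2)/\tau$ is $L^2/2$. The double logarithm of $T$ is therefore
$$
\frac{s^2L^2}{192F^2(16\pi^2)^2}\sum_c\Theta_c,\qquad\Theta_c=8F^2Q_c\sum_{de}\big(\tfrac13P_1P_2-\sigma_1\sigma_2\big).\tag{17}
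$$

**Table 2.** All intermediate states $de$ in $T_{ab}$. The triples are the coefficients of $(x,y,w)$ in $3\Theta_c$ for $ab=K^+\pi^-$ and in $3\sqrt2\,\Theta_c$ for $ab=K^0\pi^0$. Both orderings of $de$ are included.

| $ab$ | $c$ | $de$ and its contribution | Sum |
|---|---|---|---|
| $K^+\pi^-$ | $\pi^+$ | $\pi^+\pi^-$ (−16,−24,0); $\pi^0\pi^0$ (60,36,36); $K^+K^-$ (−8,−12,0); $K^0\bar K^0$ (−8,8,−4); $\eta\eta$ (0,0,0); $K^+\pi^-$ (−8,−12,0); $K^0\pi^0$ (30,12,−26); $K^0\eta$ (−6,0,−6) | (44,8,0) |
| | $\pi^-$ | $\pi^+\pi^+$ (48,72,0); $K^+\pi^+$ (48,72,0) | (96,144,0) |
| | $K^+$ | $\pi^+\pi^-$ (−8,−12,0); $\pi^0\pi^0$ (15,9,9); $K^+K^-$ (−16,−24,0); $K^0\bar K^0$ (−4,16,4); $\eta\eta$ (−27,−27,−27); $\pi^0\eta$ (36,−18,−18); $K^-\pi^+$ (−8,−12,0); $\bar K^0\pi^0$ (26,46,26); $\bar K^0\eta$ (30,30,6) | (44,8,0) |
| | $K^-$ | $K^+K^+$ (48,72,0); $K^+\pi^+$ (48,72,0) | (96,144,0) |
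| $K^0\pi^0$ | $\pi^+$ | $\pi^-\pi^0$ (−72,−64,−8); $K^0K^-$ (−4,0,−4); $K^0\pi^-$ (−72,−60,0) | (−148,−124,−12) |
| | $\pi^-$ | $\pi^+\pi^0$ (−48,−56,−32); $K^+\bar K^0$ (−12,−8,0); $K^0\pi^+$ (12,20,20); $K^+\pi^0$ (40,24,24); $K^+\eta$ (0,12,12) | (−8,−8,24) |
| | $K^+$ | $\pi^-\pi^0$ (10,6,6); $\pi^-\eta$ (−90,18,18); $K^0K^-$ (4,28,4); $K^-\pi^0$ (2,−10,2); $K^-\eta$ (6,6,−18); $\bar K^0\pi^-$ (−48,−32,0) | (−116,16,12) |
| | $K^-$ | $K^0K^+$ (36,12,36); $K^+\pi^0$ (8,0,8); $K^+\eta$ (24,24,−12); $K^0\pi^+$ (−36,−40,−56) | (32,−4,−24) |

Only five entries of Table 2 have pions for all of $c$, $d$ and $e$. These are the rescattering processes kept in ref. [6].

In the units of (16), the crossed terms add $-(35x+38y)/72$ to $G_FV_+$ and $(30x+15y)/72$ to $G_FV_S$. The complete double logarithms of the slopes are thus
$$
b_+\big|_{L^2}=\frac{M_K^2L^2}{16\pi^2F^2}\,\frac{5\,(9G_8-64G_{27})}{216\,G_F},\qquad
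b_S\big|_{L^2}=\frac{M_K^2L^2}{16\pi^2F^2}\,\frac{9G_8+211G_{27}}{216\,G_F}.\tag{18}
$$
The octet terms should also follow from the counterterm Lagrangian of ref. [8], although we have not made that comparison. The 27-plet terms lie outside its scope.

The calculation passes four further checks.

1. The mass ratio $w$ cancels in (18), as it must in the coefficient of a local divergence.
2. The pion and kaon sums for $K^+\pi^-$ coincide, as $d\leftrightarrow s$ symmetry requires, although the individual terms differ.
3. For the two-flavour pion form factor, eqs. (13) and (17) give $\frac1{36}-\frac1{72}=\frac1{72}$ in units of $(sL/16\pi^2F^2)^2$. This is the known value [14].
4. The one-loop logarithm in the P wave of $K^0\pi^0\to\pi^+\pi^-$ is proportional to $\frac13Y+\frac14(\Theta_{\pi^+}+\Theta_{\pi^-})$. Here $Y=4F^2\sum_{de}P_{K^0\pi^0|\bar d\bar e}P_{de|\pi^-\pi^+}=-(10x+16y+3w)/\sqrt2$. The sum is $-49(x+y)/(3\sqrt2)$. It vanishes for the octet, as isospin requires at this order.

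To see the size of these terms we use the inputs of ref. [2]: $g_8=3.61$, $g_{27}=0.297$ and $L_9^r=7\times10^{-3}$ at $\mu=M_\rho$. They correspond to $G_8/G_F=-0.56$ and $G_{27}/G_F=-0.046$. We take $F=92.2$ MeV. Table 3 shows that the 27-plet cannot be neglected in the double logarithms. It also shows that they do not explain the measured $b_+$: even with $M=M_\pi$ they give only $-0.10$.

**Table 3.** Coefficients of $L^2$ in the slopes, from eq. (18).

| | $b_+$ | $b_S$ |
|---|---|---|
| octet | −0.021 | −0.004 |
| octet and 27-plet | −0.009 | −0.012 |

Eq. (15) allows an estimate of the curvature that the heavier cuts give to $V_+$. This is only an estimate, since we omit $T$ and the loop functions in the extraction of $\beta_+^\pi$. In that approximation $\beta_+^\pi=-\hat\beta/2M_\pi^4$, where $\hat\beta=(-2.05\pm0.06)\times10^{-8}$ is the Dalitz-plot parameter of ref. [5] as updated in ref. [15]. The main contributions to the coefficient of $z^2$ are the following.

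- The $\beta_+^K$ term gives $\hat\beta M_K^2/(60G_FM_\pi^4)=-0.019$.
- The $L_9^r$ and $\alpha_+^K$ terms on the kaon cut give $-0.003$ together.
- The term $Z$ gives $0.0032\,(a_+-\frac12a_S)-0.0020\,(a_S+0.5)$. This is $-0.007$ for $a_S=1.06$ and $+0.001$ for $a_S=-1.06$, the values used in ref. [7].

The total lies between $-0.02$ and $-0.03$ and is dominated by the $K^+K^-$ cut. A linear fit centred at $z\simeq0.3$ absorbs it as a shift of $b_+$ by $-0.01$ to $-0.02$, which is less than half the NA62 error.

To summarise, eqs. (10)–(12) extend the one-loop amplitudes of refs. [1,2] to two loops and supply all the $O(p^6)$ singularities missing from ref. [6]. Eq. (15) ties the main new coupling of the charged mode to $K\to3\pi$, and eq. (18) gives the double logarithms of both slopes.

We have not decomposed the constants $A_i$, $\alpha_i^c$ and $\beta_i^c$ into Lagrangian couplings and tadpoles, so $a_+$ and $a_S$ remain inputs. Nor have we evaluated the integrals (9) numerically. Being a fixed-order result, our representation does not replace the resummation of ref. [7] in the resonance region. It does fix the low-energy form that such a treatment must reproduce once the $K\bar K$ and $K\eta$ channels are included.

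**References**

[1] G. Ecker, A. Pich and E. de Rafael, Nucl. Phys. B 291 (1987) 692.

[2] B. Ananthanarayan and I. S. Imsong, arXiv:1207.0567.

[3] NA62 Collaboration, JHEP 11 (2022) 011, arXiv:2209.05076.

[4] Z.-L. Zhang, X. Feng, L.-C. Jin, B.-L. Li, C. Liu and C. T. Sachrajda, arXiv:2611.17800.

[5] G. D'Ambrosio, G. Ecker, G. Isidori and J. Portolés, JHEP 08 (1998) 004.

[6] G. D'Ambrosio, D. Greynat and M. Knecht, JHEP 02 (2019) 049, arXiv:1812.00735.

[7] V. Bernard, S. Descotes-Genon, M. Knecht and B. Moussallam, JHEP 02 (2026) 186, arXiv:2510.17316; arXiv:2601.05878.

[8] M. Büchler, arXiv:hep-ph/0504180.

[9] G. Ecker, A. Pich and E. de Rafael, Nucl. Phys. B 303 (1988) 665.

[10] R. Alonso, E. E. Jenkins and A. V. Manohar, arXiv:1605.03602. For left-invariant metrics see J. Milnor, Adv. Math. 21 (1976) 293.

[11] J. Gasser and U.-G. Meißner, Nucl. Phys. B 357 (1991) 90; J. Gasser and M. E. Sainio, Eur. Phys. J. C 6 (1999) 297.

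[12] V. Cirigliano, G. Ecker, H. Neufeld, A. Pich and J. Portolés, Rev. Mod. Phys. 84 (2012) 399.

[13] J. Gasser and H. Leutwyler, Nucl. Phys. B 250 (1985) 517.

[14] J. Bijnens, G. Colangelo and P. Talavera, JHEP 05 (1998) 014.

[15] G. D'Ambrosio, M. Knecht and S. Neshatpour, arXiv:2209.02143.
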